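\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,url}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\Oint}{\mathcal{O}^{\mathrm{int}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pb}{\overline{P}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Algebraic independence of characters]{Algebraic independence of characters for Kac-Moody algebras of indefinite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be an indecomposable symmetrizable Kac-Moody algebra of indefinite type. We prove that the characters of its irreducible integrable highest weight modules of dimension greater than one, taken up to twist, are algebraically independent. Thus a finite direct sum of tensor products of such modules determines every summand and every factor. More strongly, all algebraic differential equations among the Weyl numerators follow from the Casimir equations. In particular, Peterson's equation accounts for all algebraic differential equations of the generating product of the root multiplicities. The proof uses the Dirichlet spectrum of a hyperbolic Weyl chamber to convert a hypothetical relation into one between divergent series.
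\end{abstract}
\maketitle

\section{Introduction}
All Lie algebras and modules are complex. We write $\Oint$ for the category of integrable modules in category $\mathcal O$.

\subsection{}
The following theorem is due to Rajan \cite{rajan} in finite type and to Venkatesh and Viswanath \cite{vv} in general.

\begin{theorem}\label{old}
Over an indecomposable symmetrizable Kac-Moody algebra, a tensor product of finitely many irreducible modules in $\Oint$ of dimension greater than one determines its factors, up to order and up to twists by one dimensional modules.
\end{theorem}

There are versions for Borcherds-Kac-Moody algebras \cite{rv}, parabolic Verma modules \cite{rsvv} and Lie superalgebras \cite{dp}. Each of them compares one tensor product with another, and so concerns \emph{multiplicative} relations between characters. It is natural to ask for all \emph{polynomial} relations, that is, for all isomorphisms between finite direct sums of tensor products.

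In finite type there are many, since every character is a polynomial in the fundamental ones. In affine type the characters are Jacobi forms for congruence subgroups, up to an elementary factor \cite[chapter 13]{kac}, and they again generate a field of finite transcendence degree. We show that in the remaining case there are no relations at all.

Let $L(\lambda)$ be the irreducible module of dominant integral highest weight $\lambda$. The normalized character $\chi_\lambda=e^{-\lambda}\ch L(\lambda)$ is a power series in the variables $X_\alpha=e^{-\alpha}$, with $\alpha$ in the set $\Pi$ of simple roots. It depends only on the values of $\lambda$ on the simple coroots, so we may index it by $\Pb^+:=\Z_{\ge0}^{\Pi}$. Call a module a \emph{product} if it has the form $Z\otimes V_1\otimes\dots\otimes V_k$, where $k\ge0$, $\dim Z=1$, and the $V_j$ are irreducible modules in $\Oint$ of dimension greater than one.

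\begin{theorem}\label{main}
Let $\g$ be an indecomposable symmetrizable Kac-Moody algebra of indefinite type. The characters $\chi_\lambda$, $0\ne\lambda\in\Pb^+$, are algebraically independent over $\C(X_\alpha:\alpha\in\Pi)$.

Consequently, if $M_1,\dots,M_a$ and $N_1,\dots,N_b$ are products and
\[ M_1\oplus\dots\oplus M_a\cong N_1\oplus\dots\oplus N_b, \]
then $a=b$ and, after renumbering, $M_j\cong N_j$ for all $j$. Moreover $M_j$ and $N_j$ have the same factors, up to order and up to twists by one dimensional modules.
\end{theorem}

We obtain this from a statement that also allows derivatives. Write $\chi_\lambda=U_\lambda/U_0$, where $U_\lambda$ is the normalized Weyl numerator. Put $D_\alpha=X_\alpha\,\partial/\partial X_\alpha$. For a polynomial $p$ on the complex span $\C\Pi$ of the roots, the operator $p(D)$ multiplies $X^\beta=e^{-\beta}$ by $p(\beta)$. The numerators satisfy the \emph{Casimir equations}
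\begin{equation}\label{casimir}
q_\lambda(D)\,U_\lambda=0,\qquad q_\lambda(\beta):=(\beta,\beta)-2(\lambda+\rho,\beta).
\end{equation}

\begin{theorem}\label{diff}
Let $\g$ be as in theorem \ref{main}. For each $\lambda\in\Pb^+$, let $\mathcal B_\lambda$ be a set of polynomials on $\C\Pi$ that is a basis modulo $q_\lambda$. Then the series
\[ p(D)\,U_\lambda\qquad(\lambda\in\Pb^+,\ p\in\mathcal B_\lambda) \]
are algebraically independent over $\C(X_\alpha:\alpha\in\Pi)$. Equivalently, the equations \eqref{casimir} generate the differential ideal of all algebraic differential equations satisfied by the family $(U_\lambda)$.
\end{theorem}

\begin{remark}
The case $a=b=1$ of theorem \ref{main} is theorem \ref{old} in indefinite type. The sums must be finite, since every product is a direct sum of irreducibles. Adding finitely many irreducibles to each side, we also see that two products with at least two factors $V_j$ each are either isomorphic or have different multiplicities at infinitely many irreducibles.
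\end{remark}

\begin{remark}
For $\lambda=0$, equation \eqref{casimir} is Peterson's recursion for the root multiplicities. These multiplicities have long been compared with coefficients of modular forms; see \cite{ff,gn} and the survey \cite{cfl}. Theorem \ref{diff} limits what such a comparison can achieve. For instance, Siegel modular forms and their derivatives generate a field of finite transcendence degree \cite{bz}. So the Weyl denominator of the Feingold-Frenkel algebra \cite{ff} is not even algebraic over that field with the $X_\alpha$ adjoined. A one variable statement of the same kind is proved in \S\ref{roots}.
\end{remark}

\begin{remark}
Our proof needs the invariant bilinear form, and we make no claim about non-symmetrizable algebras.
\end{remark}

\subsection{}
We outline the argument, beginning with rank two. There the exponents of $U_\lambda$ grow geometrically. Suppose $F(U_{\lambda_1},\dots,U_{\lambda_N})=0$. The gaps allow one to single out the terms that use one very high exponent and otherwise only low ones. These terms involve $F$ only through its first derivatives, and one obtains a relation of smaller degree. Series of this kind belong to the theory of Mahler functions \cite{nishioka}, and we do not claim that rank two is beyond the reach of that theory.

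For an algebra such as $E_{10}$ there are no gaps, because the Weyl group is a lattice in $O(9,1)$. We proceed in three steps instead.
\begin{enumerate}
\item We expand each numerator in Dirichlet eigenfunctions of the hyperbolic Weyl chamber. The spectrum is discrete, so the numerator is almost periodic in $\log R$ as the radial variable $R$ tends to $0$. This lets us deform all numerators by a parameter $\theta$ without destroying any relation.
\item The deformed numerators have divergent asymptotic series as $R\to\infty$. The rate of divergence is controlled by the singularities of a function of $\theta$, and these correspond to individual terms of the original numerator.
\item The late coefficients of a polynomial in factorially divergent series depend linearly on the late coefficients of those series. This takes the place of the gaps.
\end{enumerate}
An algebraic argument then passes from a hyperbolic subdiagram to the whole Dynkin diagram.

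The expansion in (1) is an instance of Selberg's method \cite{selberg}. The Dirichlet problem on hyperbolic Weyl chambers appears in quantum cosmology \cite{kkn}. The principle in (3) is due to Bender \cite{bender}; see also \cite{borinsky}. It is an elementary form of \'Ecalle's alien derivations \cite{ecalle}. We prove the version that we use.

Section \ref{prelim} fixes notation. In \S\ref{proofmain} we state two propositions and deduce the theorems from them. Section \ref{proofprop} proves the propositions and closes with the application to root multiplicities.

\section{Preliminaries}\label{prelim}

\subsection{}
Our reference for Kac-Moody algebras is \cite{kac}. Let $W$ be the Weyl group, $l$ its length function and $\eps$ its sign character. The invariant form is normalized so that $(\alpha,\alpha)>0$ for $\alpha\in\Pi$. Restricting weights to the simple coroots gives an action of $W$ on $\Pb:=\Z^\Pi$. For $\lambda\in\Pb^+$ we always write $\Lambda=\lambda+\rho$. The element $\beta_w(\lambda):=\Lambda-w\Lambda$ of the root lattice is well defined, and
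\[ U_\lambda=\sum_{w\in W}\eps(w)X^{\beta_w(\lambda)}. \]
Invariance of the form gives $q_\lambda(\beta_w(\lambda))=0$, which is \eqref{casimir}.

We say that $\g$ has \emph{independent numerators} if the conclusion of theorem \ref{diff} holds for $\g$. This does not depend on the bases $\mathcal B_\lambda$, because a change of bases is a linear change of variables. The following lemma provides a convenient choice.

\begin{lemma}\label{basis}
Fix $\alpha_1\in\Pi$, and let $\mathcal P$ be the space of polynomials on $\C\Pi$ of degree at most one in the coordinate of $\alpha_1$. The monomials in $\mathcal P$ form a basis modulo $q_\lambda$. An element of $\mathcal P$ that vanishes on the quadric $q_\lambda=0$ is zero.
\end{lemma}
\begin{proof}
In the coordinate of $\alpha_1$, the polynomial $q_\lambda$ is quadratic with leading coefficient $(\alpha_1,\alpha_1)$. This gives the first claim. Its discriminant is a polynomial in the other coordinates, with value $4(\Lambda,\alpha_1)^2\ne0$ at the origin. So there are two distinct roots for generic values of those coordinates, which gives the second claim.
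\end{proof}

\subsection{}\label{hyp}
An indecomposable algebra of indefinite type is \emph{hyperbolic} if every proper connected subdiagram is of finite or affine type. Let $\g$ be hyperbolic and symmetrizable, of rank $n+1\ge2$. We recall some standard facts \cite[\S5.10]{kac}, \cite[\S6.8]{humphreys}.

The Cartan matrix is invertible, and the form on $V=\R\Pi$ has signature $(n,1)$. The open fundamental chamber lies in one component $C$ of $\{h:(h,h)<0\}$. The hyperboloid $\HH=\{u\in C:(u,u)=-1\}$ is hyperbolic $n$-space, with $\cosh\dist(u,v)=-(u,v)$. The open simplex
\[ \Omega=\{u\in\HH:(\alpha,u)>0\text{ for all }\alpha\in\Pi\} \]
has finite volume, and its closure is a fundamental domain for $W$.

Write points of $C$ as $h=Ru$ with $R>0$ and $u\in\HH$. A strictly dominant weight has the form $\Lambda=mv$ with $v\in\Omega$, and we call $m>0$ its \emph{mass}. Put
\[ A_\Lambda(h)=\sum_{w\in W}\eps(w)e^{(w\Lambda,h)}=\sum_{w\in W}\eps(w)e^{-mR\cosh\dist(u,wv)}. \]
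The points $wv$ are uniformly separated, so $O(e^{nt})$ of them lie in a ball of radius $t$, uniformly in its centre. Hence the series converges on $C$ with all its derivatives. For a polynomial $p$ on $V_\C$, let $p(\partial)$ be the constant coefficient operator with $p(\partial)e^{(\eta,h)}=p(\eta)e^{(\eta,h)}$. Finally, let $\mathcal E$ be the ring of finite linear combinations of the functions $e^{aR}$, $a\in\R$.

\section{Proof of the main theorem}\label{proofmain}

The proof rests on two propositions, which are established in \S\ref{proofprop}.

\begin{proposition}\label{ray}
Let $\g$ be hyperbolic and symmetrizable, and let $u_0\in\HH$. Let $\Lambda_1,\dots,\Lambda_N$ be strictly dominant weights, not necessarily distinct, and let $p_1,\dots,p_N$ be polynomials on $V_\C$. If the functions
\[ f_\nu(R):=\bigl(p_\nu(\partial)A_{\Lambda_\nu}\bigr)(Ru_0)\qquad(1\le\nu\le N) \]
are linearly independent over $\C$, then they are algebraically independent over $\mathcal E$.
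\end{proposition}

\begin{proposition}\label{vertex}
Let $\g$ be indecomposable, symmetrizable and of indefinite type, and let $\Pi=J\sqcup\{\alpha_0\}$. If the algebra of the subdiagram $J$ has independent numerators, then so does $\g$.
\end{proposition}

\begin{proof}[Proof of theorem \ref{diff}]
Suppose first that $\g$ is hyperbolic, and take for $\mathcal B_\lambda$ the monomials of lemma \ref{basis}. Choose $u_0\in\Omega$ such that $\eta\mapsto(\eta,u_0)$ is injective on the weight lattice; this excludes only countably many hyperplanes. Substitute $X_\alpha=e^{-R(\alpha,u_0)}$. All our series converge absolutely there, and $p(D)U_\lambda$ becomes
\[ e^{-R(\Lambda,u_0)}f_{\lambda,p}(R),\qquad f_{\lambda,p}(R):=\sum_w\eps(w)\,p(\Lambda-w\Lambda)\,e^{R(w\Lambda,u_0)}. \]
The substitution embeds $\C[X_\alpha:\alpha\in\Pi]$ in $\mathcal E$. By proposition \ref{ray}, it is enough to show that the $f_{\lambda,p}$ are linearly independent.

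The exponents $(w\Lambda,u_0)$ are distinct for distinct pairs $(\lambda,w)$, and for each $\lambda$ they tend to $-\infty$. So a nontrivial linear relation gives some $\lambda$ and some $0\neq p\in\mathcal P$ that vanishes at every $\beta_w(\lambda)$. But $W\Lambda$ is Zariski dense in the irreducible quadric $(\eta,\eta)=(\Lambda,\Lambda)$. For $n=1$ this holds because the orbit is infinite. For $n\ge2$ it follows from Borel's theorem that a lattice in $SO(n,1)^\circ$ is Zariski dense \cite{borel}. Thus $p$ vanishes on $q_\lambda=0$, contrary to lemma \ref{basis}.

In general, a minimal connected subdiagram of indefinite type is hyperbolic. Add the other vertices one at a time, keeping the diagram connected. Each intermediate diagram is of indefinite type, so proposition \ref{vertex} applies at each step.

For the last sentence of the theorem, note that the ring of differential polynomials modulo the equations \eqref{casimir} is the polynomial ring on the symbols $p(D)U_\lambda$, $p\in\mathcal B_\lambda$.
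\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
The $U_\lambda$ are algebraically independent by theorem \ref{diff}, hence so are the quotients $\chi_\lambda=U_\lambda/U_0$ with $\lambda\ne0$.

A product has character $e^\gamma\chi_{\lambda_1}\cdots\chi_{\lambda_k}$, where $\gamma$ is its highest weight and $0\neq\lambda_j\in\Pb^+$. Such expressions are linearly independent as the pair consisting of $\gamma$ and the multiset $\{\lambda_1,\dots,\lambda_k\}$ varies. Indeed, a linear relation splits according to the class of $\gamma$ modulo the root lattice, and each part is a polynomial relation among the $\chi_\lambda$ over $\C[X_\alpha^{\pm1}]$. So the same pairs occur, with the same multiplicities, among the $M_j$ and among the $N_j$. An element of $\Pb^+$ determines an irreducible module up to twist \cite[\S9.10]{kac}, and $\gamma$ then determines the product.
\end{proof}

\section{Proof of propositions \ref{ray} and \ref{vertex}}\label{proofprop}

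\subsection{}
We begin with proposition \ref{vertex}. Let $W^J$ be the set of $w\in W$ with $w^{-1}\alpha>0$ for all $\alpha\in J$. It represents the cosets $W_J\backslash W$. For $w\in W^J$ put
\[ \mu(\lambda,w):=\bigl(\langle w\Lambda,\alpha^\vee\rangle-1\bigr)_{\alpha\in J}\in\Z_{\ge0}^J. \]
We mark objects attached to the subdiagram with a superscript $J$. Summing over each coset gives
\begin{equation}\label{levi}
U_\lambda=\sum_{w\in W^J}\eps(w)X^{\beta_w(\lambda)}\,U^J_{\mu(\lambda,w)}.
\end{equation}

\begin{lemma}\label{cosets}
\begin{enumerate}
\item[(a)] The set $W^J$ is infinite. For $w\in W^J$, the coefficient of $\alpha_0$ in $\beta_w(\lambda)$ is at least $l(w)$.
\item[(b)] Let $Y\subset\Pb^+$ be finite. For all but finitely many $(\lambda,w)\in Y\times W^J$, no other pair in $Y\times W^J$ has the same value of $\mu$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\omega$ be the fundamental weight of $\alpha_0$. For a reduced word $w=s_{\gamma_1}\cdots s_{\gamma_k}$, put $\gamma'_t=s_{\gamma_1}\cdots s_{\gamma_{t-1}}\gamma_t$. These are the positive roots made negative by $w^{-1}$, and
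\[ \Lambda-w\Lambda=\sum_t\langle\Lambda,\gamma_t^\vee\rangle\gamma_t',\qquad
\omega-w^{-1}\omega=\sum_t\langle\omega,(\gamma_t')^\vee\rangle\gamma_t. \]
Thus $\hgt(\Lambda-w\Lambda)\ge l(w)$ for every $w\in W$. If $w\in W^J$, every $\gamma_t'$ involves $\alpha_0$. This proves the second assertion of (a), and shows that $\hgt(\omega-w^{-1}\omega)\ge l(w)$.

Since the type is indefinite, there is $\phi=\sum c_\alpha\alpha^\vee$ with all $c_\alpha>0$ and $\langle\alpha,\phi\rangle\le-1$ for all $\alpha\in\Pi$ \cite[theorem 4.3]{kac}. For dominant $\eta\ne0$ in $\Pb$ and $y\in W$ we get
\begin{equation}\label{phi}
\langle y\eta,\phi\rangle>\hgt(\eta-y\eta)\ge0.
\end{equation}
If $W^J$ were finite, $\phi$ would have a maximum on $W\omega$. A point where it is attained is antidominant, so $\phi\le0$ there. This contradicts \eqref{phi}.

For (b), suppose that distinct pairs satisfy $\mu(\lambda,w)=\mu(\lambda',w')$. Then $w'\Lambda'=w\Lambda+t\omega$ in $\Pb$ for an integer $t$. We have $t\ne0$ because $\Lambda$ and $\Lambda'$ are strictly dominant, and by symmetry we may take $t\ge1$. Now \eqref{phi} gives
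\[ \langle\Lambda',\phi\rangle=\langle w'^{-1}w\Lambda,\phi\rangle+t\langle w'^{-1}\omega,\phi\rangle\ge l(w'^{-1}w)+l(w'). \]
This leaves finitely many possibilities for $w$ and $w'$.
\end{proof}

\begin{proof}[Proof of proposition \ref{vertex}]
Let $\mathcal R$ be the ring generated by the $X_\alpha$, $\alpha\in J$, and all the series $p(D)U^J_\mu$. By hypothesis it is a polynomial ring on these $X_\alpha$ and the series with $p\in\mathcal B^J_\mu$. So for each $\mu$ and each $\zeta\in\C J$ with $q^J_\mu(\zeta)=0$ there is a derivation $\delta_{\mu,\zeta}$ of $\mathcal R$ that kills the $X_\alpha$, sends $p(D)U^J_\mu$ to $p(\zeta)$, and kills $p(D)U^J_{\mu'}$ for $\mu'\ne\mu$. Extend it coefficientwise to $\mathcal R[[X_{\alpha_0}]]$. By \eqref{levi} and lemma \ref{cosets}(a), this ring contains every $p(D)U_\lambda$, and
\begin{equation}\label{deriv}
\delta_{\mu,\zeta}\bigl(p(D)U_\lambda\bigr)=\sum_{w\in W^J:\ \mu(\lambda,w)=\mu}\eps(w)X^{\beta_w(\lambda)}\,p(\beta_w(\lambda)+\zeta).
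\end{equation}

Use the monomial bases of lemma \ref{basis}, with $\alpha_1\in J$. Suppose that a nonzero polynomial $F$ in variables $T_{\lambda,p}$, with coefficients in $\C[X_\alpha:\alpha\in\Pi]$, vanishes at $T_{\lambda,p}=p(D)U_\lambda$. Choose $F$ of least degree in the $T$'s. Let $F_{\lambda,p}$ be the series obtained by evaluating $\partial F/\partial T_{\lambda,p}$. It is nonzero whenever $T_{\lambda,p}$ occurs in $F$.

Let $Y$ be the set of indices $\lambda$ that occur in $F$, and fix $\lambda\in Y$. Apply $\delta_{\mu(\lambda,w),\zeta}$ to the relation. By \eqref{deriv} and lemma \ref{cosets}(b), for all but finitely many $w\in W^J$ we obtain
\[ \sum_pF_{\lambda,p}\;p(\beta_w(\lambda)+\zeta)=0\qquad\text{whenever }q^J_{\mu(\lambda,w)}(\zeta)=0. \]
Take the coefficient of a monomial in the $X_\alpha$ that occurs in some $F_{\lambda,p}$. This gives $0\neq p_0\in\mathcal P$, independent of $w$, with $p_0(\beta_w(\lambda)+\zeta)=0$ for all such $\zeta$. By lemma \ref{basis} for $J$, the polynomial $p_0$ vanishes on the whole hyperplane $\beta_w(\lambda)+\C J$. By lemma \ref{cosets}(a) there are infinitely many of these parallel hyperplanes. Hence $p_0=0$, a contradiction.
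\end{proof}

\subsection{}
The rest of the proof concerns proposition \ref{ray}, and we use the notation of \S\ref{hyp}. For the Bessel functions $I$ and $K$ we refer to \cite{watson}.

Consider the positive Laplacian on $\Omega$ with Dirichlet boundary conditions. Its heat kernel is dominated by that of $\HH$, which is $O(t^{-n/2})$; see \cite{chavel}. Since $\Omega$ has finite volume, the heat operator has finite trace. So the spectrum is discrete, even if $\Omega$ is not compact. The eigenvalues are strictly greater than the bottom $(n-1)^2/4$ of the spectrum of $\HH$. (In case of equality, an eigenfunction extended by zero would be an eigenfunction on $\HH$ that vanishes on an open set.) Write them as
\[ (n-1)^2/4+s_j^2,\qquad 0<s_1\le s_2\le\cdots, \]
with real orthonormal eigenfunctions $\varphi_j$. The heat kernel bound shows that $O(T^n)$ of the $s_j$ are at most $T$, and that $\sup|\varphi_j|=O(s_j^{n/2})$.

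Extend $\varphi_j$ to $\HH$ by $\varphi_j(wu)=\eps(w)\varphi_j(u)$. The antisymmetrization of a test function on $\HH$ is smooth and vanishes on the walls, so the extension is a weak eigenfunction on $\HH$. It is therefore smooth. By interior elliptic estimates, each of its derivatives is bounded on compact sets by a power of $s_j$. Consequently, every series below whose terms are $\varphi_j(u)\varphi_j(v)$ times a factor decaying exponentially in $s_j$ may be differentiated termwise in $u$.

Put $c_n=2(2\pi)^{(n-1)/2}$. For $\Lambda=mv$ we abbreviate $x=mR$.

\begin{lemma}\label{spectral}
$\displaystyle A_\Lambda(Ru)=c_n\,x^{-(n-1)/2}\sum_j\varphi_j(u)\varphi_j(v)K_{\ii s_j}(x)$.
\end{lemma}
\begin{proof}
The left side is bounded in $u$, so it lies in $L^2(\Omega)$. Unfolding the sum over $W$, its inner product with $\varphi_j$ is
\[ \int_\HH e^{-x\cosh\dist(u,v)}\varphi_j(u)\,du. \]
By Selberg's principle \cite{selberg}, this is $\varphi_j(v)$ times a factor that depends only on $x$ and the eigenvalue. We compute the factor in the upper half space $\{(\xi,y)\}$, using $v=(0,1)$ and the eigenfunction $y^{(n-1)/2+\ii s}$. There $\cosh\dist(u,v)=(|\xi|^2+y^2+1)/2y$. Integrating over $\xi$ leaves
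\[ (2\pi/x)^{(n-1)/2}\int_0^\infty e^{-x(y+1/y)/2}y^{\ii s-1}\,dy=c_n\,x^{-(n-1)/2}K_{\ii s}(x). \]
Shifting the contour in $K_{\ii s}(x)=\frac12\int_\R e^{-x\cosh t+\ii st}dt$ by $\ii\pi/3$ gives
\begin{equation}\label{kbound}
|K_{\ii s}(x)|\le e^{-s}K_0(x/2)\qquad(s>0).
\end{equation}
So the expansion converges uniformly in $u$, and the identity holds pointwise.
\end{proof}

\subsection{}
We now deform the numerators. For real $\theta$ put
\[ K^\theta_s(x)=\frac{\pi}{2\ii\sinh\pi s}\bigl(e^{-\ii s\theta}I_{-\ii s}(x)-e^{\ii s\theta}I_{\ii s}(x)\bigr), \]
so that $K_s^0=K_{\ii s}$. Define $A^\theta_\Lambda$ by replacing $K_{\ii s_j}$ with $K^\theta_{s_j}$ in lemma \ref{spectral}, and put
\[ f_\nu^\theta(R)=\bigl(p_\nu(\partial)A^\theta_{\Lambda_\nu}\bigr)(Ru_0). \]
Convergence is checked in the next proof. In polar coordinates, a constant vector field on $V$ has the form
\begin{equation}\label{polar}
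\partial=a(u)\,\partial_R+R^{-1}\mathcal V,
\end{equation}
where $a$ is a smooth function and $\mathcal V$ a smooth vector field on $\HH$.

\begin{lemma}\label{deform}
\begin{enumerate}
\item[(a)] If $F\in\mathcal E[T_1,\dots,T_N]$ vanishes at $(f_1,\dots,f_N)$, then it vanishes at $(f_1^\theta,\dots,f_N^\theta)$ for every real $\theta$.
\item[(b)] A linear combination of the $f_\nu$ that lies in $\mathcal E$ is zero.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathcal M$ be the ring of functions $\Phi(r,y)$, with $r\in\C^\times$ and $y\in\R$, such that some $r^k\Phi$ is an entire function of $r$ with values in the Banach algebra of almost periodic functions of $y$. We claim that
\begin{equation}\label{ap}
\Phi\in\mathcal M,\quad\Phi(\sqrt R,\log R)=0\text{ for all }R>0\quad\Longrightarrow\quad\Phi=0.
\end{equation}
Indeed, let $\Phi_0(y)$ be the leading Laurent coefficient of a nonzero $\Phi$. The hypothesis gives $\Phi_0(\log R)=O(\sqrt R)$ as $R\to0$. But an almost periodic function that tends to zero as $y\to-\infty$ is zero.

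Now use
\[ I_{\ii s}(x)=(x/2)^{\ii s}\sum_{k\ge0}\frac{(x^2/4)^k}{k!\,\Gamma(1+k+\ii s)},\qquad
|\Gamma(1+k+\ii s)|\ge k!\Bigl(\frac{\pi s}{\sinh\pi s}\Bigr)^{1/2}. \]
These show that $A_\Lambda^\theta(Ru)=G(\sqrt R,\log R+\theta,u)$, where
\[ G(r,y,u)=r^{1-n}\sum_{j,\pm}\varphi_j(u)\varphi_j(v)\,G_{j,\pm}(r)\,e^{\pm\ii s_jy}. \]
Here the $G_{j,\pm}$ are entire, independent of $\theta$, and $O(e^{-\pi s_j/2})$ on compact sets. The vector field \eqref{polar} acts on $G$ as
\[ a(u)\bigl((2r)^{-1}\partial_r+r^{-2}\partial_y\bigr)+r^{-2}\mathcal V, \]
which does not involve $\theta$. Hence $f^\theta_\nu(R)=G_\nu(\sqrt R,\log R+\theta)$ with $G_\nu\in\mathcal M$. Each $G_\nu$ has mean value zero in $y$, because $s_j\neq 0$.

Regard $\mathcal E$ as a subring of $\mathcal M$ by sending $e^{aR}$ to $e^{ar^2}$. For (a), apply \eqref{ap} to $F(G_1,\dots,G_N)$ and evaluate at $(\sqrt R,\log R+\theta)$. For (b), if $\sum c_\nu f_\nu=E\in\mathcal E$, then $\sum c_\nu G_\nu=E$ by \eqref{ap}. Taking mean values in $y$ gives $E=0$.
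\end{proof}

\subsection{}
Next we let $R\to\infty$. Let $S$ be the strip $|\operatorname{Im}\theta|<\pi$. For $\Lambda=mv$, put
\[ H(\theta,u)=\sum_j\varphi_j(u)\varphi_j(v)\frac{\sin s_j\theta}{\sinh\pi s_j}. \]
This is holomorphic in $\theta\in S$ and smooth in $u$. Define $B_k(\theta,u)$ by the Taylor expansion
\begin{equation}\label{defB}
\frac{H(\theta+\ii t,u)+H(\theta-\ii t,u)}{\sqrt{2-\sigma}}=\sum_{k\ge0}B_k(\theta,u)\,\sigma^k,\qquad\sigma=1-\cos t.
\end{equation}
Each $B_k$ is a linear combination of derivatives of $H$ in $\theta$, so it is holomorphic on $S$.

\begin{lemma}\label{asymp}
For real $\theta$ there is an asymptotic expansion, as $R\to\infty$,
\begin{equation}\label{expansion}
A^\theta_\Lambda(Ru)\sim e^{mR}R^{-n/2}\sum_{k\ge0}a_k(\theta,u)R^{-k},\qquad a_k=-\tfrac12c_n\,m^{-k-n/2}\,\Gamma(k+\tfrac12)B_k.
\end{equation}
It may be differentiated termwise in $R$ and $u$.
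\end{lemma}
\begin{proof}
We have \cite[\S6.22]{watson}
\[ I_{\ii s}(x)=\frac1{2\pi\ii}\int_{\infty-\ii\pi}^{\infty+\ii\pi}e^{x\cosh\tau-\ii s\tau}\,d\tau. \]
Put $t_0=3\pi/4$. Move the contour to the segment $[-\ii t_0,\ii t_0]$ together with the two horizontal rays from its ends. For $x\ge1$ the rays contribute $O(e^{t_0|s|})$, and the same bound holds for each derivative in $x$. The segment contributes $\frac1{2\pi}\int_{-t_0}^{t_0}e^{x\cos t}\cosh st\,dt$. Since $t_0<\pi$, we may sum over $j$, and we find
\[ A^\theta_\Lambda(Ru)=-\tfrac12c_n\,x^{-(n-1)/2}\int_{-t_0}^{t_0}e^{x\cos t}H(\theta+\ii t,u)\,dt+O(1). \]
The derivatives of the error term are also $O(1)$. With $\sigma=1-\cos t$, the integral equals $e^x\int_0^{1-\cos t_0}e^{-x\sigma}\sigma^{-1/2}B(\sigma)\,d\sigma$, where $B$ is the left side of \eqref{defB}. Watson's lemma applies to this integral and to each of its derivatives.
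\end{proof}

The vector field \eqref{polar} takes a formal series of the shape \eqref{expansion} to one of the same shape, with coefficients
\begin{equation}\label{recursion}
a_k'=a(u)\bigl(m\,a_k-(k-1+\tfrac n2)\,a_{k-1}\bigr)+\mathcal Va_{k-1}.
\end{equation}
Write $\Lambda_\nu=m_\nu v_\nu$. It follows that
\begin{equation}\label{defY}
f_\nu^\theta(R)\sim e^{m_\nu R}R^{-n/2}\,Y_\nu(1/R),
\end{equation}
where $Y_\nu(z)$ is a formal power series whose coefficients are holomorphic functions of $\theta\in S$. We denote the coefficient of $z^k$ in a series $Y$ by $[Y]_k$.

\subsection{}
We now determine the growth of $[Y_\nu]_k$ when $\theta$ is near the edge of the strip. For $d>0$ put
\[ W_\nu(d)=\{w\in W:\dist(u_0,wv_\nu)=d\}. \]
This set is finite, and may be empty. For $w\in W_\nu(d)$, let $\xi_{\nu,w}(\theta)\in V_\C$ be the gradient at $u_0$, with respect to the invariant form, of the function
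\[ Ru\longmapsto-m_\nu R\cosh\bigl(\dist(u,wv_\nu)-\theta\bigr) \]
on $C$. It is entire in $\theta$. At $\theta=0$ the function is $h\mapsto(w\Lambda_\nu,h)$, so
\begin{equation}\label{xizero}
\xi_{\nu,w}(0)=w\Lambda_\nu.
\end{equation}

\begin{lemma}\label{late}
Fix $d>0$. Let $\theta\in S$ be sufficiently close to $d+\ii\pi$, and put $\sigma_0=1+\cosh(d-\theta)\neq0$. There is $b\ne0$, independent of $\nu$, such that as $k\to\infty$
\[ [Y_\nu]_k=\frac{\Gamma(k+n/2)}{m_\nu^{n/2}\,(m_\nu\sigma_0)^{k}}\Bigl(b\sum_{w\in W_\nu(d)}\eps(w)\,p_\nu\bigl(\xi_{\nu,w}(\theta)\bigr)+o(1)\Bigr). \]
\end{lemma}
\begin{proof}
We fix $\nu$ and drop it from the notation. Put $d_w(u)=\dist(u,wv)$, $\theta_0=d+\ii\pi$ and $\gamma=(n+1)/2$.

\emph{Step 1: the singularity of $H$.} For $c\ge1$ put
\[ L(c,u)=\int_0^\infty e^{-cx}\sum_j\varphi_j(u)\varphi_j(v)K_{\ii s_j}(x)\,dx. \]
By \eqref{kbound} we may integrate termwise. The classical formula \cite[6.611.3]{gr}
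\[ \int_0^\infty e^{-x\cosh\theta}K_{\ii s}(x)\,dx=\frac{\pi\sin s\theta}{\sinh\theta\,\sinh\pi s} \]
gives $\pi H(\theta,u)=\sinh\theta\;L(\cosh\theta,u)$ for real $\theta$. On the other hand, lemma \ref{spectral} gives
\[ (-\partial_c)^nL(c,u)=c_n^{-1}\,\Gamma(\gamma+n)\sum_w\eps(w)\bigl(c+\cosh d_w(u)\bigr)^{-\gamma-n}. \]
This series converges absolutely, with all derivatives. So $L$ extends holomorphically to $\C\setminus(-\infty,-1]$. That domain contains $\cosh S$, so the formula for $H$ holds throughout $S$.

For $\theta'\in S$ near $\theta_0$, the point $c=\cosh\theta'$ is near $-\cosh d$ and lies in the upper half plane. If $u$ is near $u_0$, the terms with $w\notin W(d)$ continue holomorphically to a full disc about $-\cosh d$. Integrating $n$ times, we obtain
\begin{equation}\label{sing}
H=H_{\rm reg}+\sum_{w\in W(d)}\eps(w)H_w,\qquad
H_w(\theta',u)=\frac{\Gamma(\gamma)\,\sinh\theta'}{\pi c_n\,(\cosh\theta'+\cosh d_w(u))^{\gamma}}.
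\end{equation}
Here $H_{\rm reg}$ is holomorphic in a fixed disc about $\theta_0$ and smooth in $u$ near $u_0$. The coefficients $a_k$ of \eqref{expansion} split accordingly, as $a_k=a_{{\rm reg},k}+\sum\eps(w)a_{w,k}$.

\emph{Step 2: the coefficients $a_k$.} Put $\tau=\ii t$ and $\zeta=\sqrt2\sinh(\tau/2)$. Then $\zeta$ is an odd local coordinate at $\tau=0$, and $\sigma=-\zeta^2$. So $B_k$ is $2(-1)^k$ times the coefficient of $\zeta^{2k}$ in
\begin{equation}\label{zeta}
H(\theta+\tau,u)\big/\sqrt{2+\zeta^2}.
\end{equation}
There is $r_0>0$, independent of $\theta$ near $\theta_0$, with the following two properties. First, the contribution of $H_{\rm reg}$ to \eqref{zeta} is holomorphic for $|\zeta|\le r_0$. Second, because $\sinh\theta_0\ne0$, the contribution of $H_w$ is
\[ (1-\zeta/\zeta_w)^{-\gamma}E_w(\zeta,u),\qquad\zeta_w(u)=\sqrt2\,\sinh\tfrac12\bigl(d_w(u)+\ii\pi-\theta\bigr), \]
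where $E_w$ is holomorphic and nowhere zero for $|\zeta|\le r_0$, and smooth in $u$. Put
\[ \sigma_w(u):=-\zeta_w(u)^2=1+\cosh(d_w(u)-\theta), \]
so that $\sigma_w(u_0)=\sigma_0$. Take $\theta$ so close to $\theta_0$ that $|\sigma_0|<r_0^2/4$. Then shrink the neighbourhood of $u_0$ so that $0<|\zeta_w|<r_0/2$ on it.

By Cauchy's inequalities, $a_{{\rm reg},k}$ and each of its derivatives in $u$ is $O(k!\,(mr_0^2)^{-k})$. For the other terms substitute $\zeta=\zeta_wy$. The Taylor coefficients of $E_w(\zeta_wy,u)$ decay geometrically, as do their derivatives in $u$. Those of $(1-y)^{-\gamma}$ are nondecreasing and asymptotic to $k^{\gamma-1}/\Gamma(\gamma)$. By dominated convergence, the $k$th coefficient of the product, divided by $k^{\gamma-1}/\Gamma(\gamma)$, tends to $E_w(\zeta_w,u)$ with all derivatives in $u$. Since $\Gamma(k+\frac12)k^{\gamma-1}\sim\Gamma(k+n/2)$, we get
\begin{equation}\label{awk}
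a_{w,k}=(m\sigma_w)^{-k}\,\Gamma(k+n/2)\,b_{w,k},
\end{equation}
where $b_{w,k}$ converges in $C^\infty$ near $u_0$ to a function $b_w$, and $b_w(u_0)\neq0$. The function $H_w(\cdot,u_0)$ depends only on $n$ and $d$. Hence $b_w(u_0)=m^{-n/2}b$, with $b\ne0$ independent of $w$ and $\nu$.

\emph{Step 3: derivatives.} Insert \eqref{awk} in \eqref{recursion}. The result again has the form \eqref{awk}, with $b_{w,k}$ replaced by
\[ a(u)\,m\,(b_{w,k}-\sigma_wb_{w,k-1})+m\,\frac{\sigma_w\,\mathcal Vb_{w,k-1}-(k-1)\,b_{w,k-1}\,\mathcal V\sigma_w}{k-1+n/2}. \]
This converges in $C^\infty$ to $b_w$ times
\[ a(u)\,m(1-\sigma_w)-m\,\mathcal V\sigma_w=\partial\bigl(-mR\cosh(d_w(u)-\theta)\bigr). \]
By iteration, $p(\partial)$ multiplies $b_w(u_0)$ by $p(\xi_w(\theta))$. On the regular part, each use of \eqref{recursion} costs at most a factor $O(k)$. That part stays negligible, since $|\sigma_0|<r_0^2/4$.
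\end{proof}

\subsection{}
The last ingredient is a form of Bender's theorem \cite{bender}.

\begin{lemma}\label{bender}
Let $g_k=\varrho^{-k}\Gamma(k+n/2)$ with $\varrho>0$. Let $Y_1,\dots,Y_N\in\C[[z]]$ satisfy $[Y_\nu]_k=O(g_k)$. Let $Q\in\C[z,T_1,\dots,T_N]$ and $Q_\nu=\partial Q/\partial T_\nu$. For every integer $e\ge0$,
\[ [Q(Y)]_k=\sum_\nu\sum_{j=0}^e[Q_\nu(Y)]_j\,[Y_\nu]_{k-j}+O(g_{k-e-1}). \]
\end{lemma}
\begin{proof}
The sequence $g_k$ is log-convex, and $g_{k-1}=O(g_k/k)$. So for large $k$,
\[ \sum_{j=e+1}^{k-e-1}g_jg_{k-j}\le2g_{e+1}g_{k-e-1}+k\,g_{e+2}g_{k-e-2}=O(g_{k-e-1}). \]
If two series $F,G$ have coefficients $O(g_k)$, it follows that
\[ [FG]_k=\sum_{j=0}^e\bigl([F]_j[G]_{k-j}+[G]_j[F]_{k-j}\bigr)+O(g_{k-e-1}). \]
In particular $FG$ has coefficients $O(g_k)$. The lemma is clear when $Q$ is a constant, $z$ or $T_\nu$, and it is preserved by sums. The last formula and the Leibniz rule show that it is preserved by products, because terms $[Y_\nu]_{k-j}$ with $j>e$ are absorbed in the error.
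\end{proof}

\begin{proof}[Proof of proposition \ref{ray}]
Suppose that a nonzero $F\in\mathcal E[T_1,\dots,T_N]$ vanishes at $(f_1,\dots,f_N)$. We will find a linear relation among the $f_\nu$.

By lemma \ref{deform}(a), $F$ vanishes at $(f_\nu^\theta)$ for all real $\theta$. Give the monomial $e^{aR}\prod T_\nu^{k_\nu}$ the weight $a+\sum k_\nu m_\nu$. Insert the expansions \eqref{defY}. The monomials of $F$ that do not have maximal weight are exponentially smaller than the others. Those of maximal weight have distinct exponent vectors $(k_\nu)$. So we obtain an identity of formal series
\[ \sum c_{(k_\nu)}\,z^{n\sum k_\nu/2}\prod_\nu Y_\nu^{k_\nu}=0, \]
whose coefficients $c_{(k_\nu)}$ are independent of $\theta$ and not all zero. Separating integral and half-integral powers of $z$ gives a nonzero $Q\in\C[z,T_1,\dots,T_N]$ with $Q(Y)=0$. This holds for real $\theta$, hence for all $\theta\in S$.

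Among all nonzero polynomials with this last property, choose $Q$ of least degree in the $T$'s. Discard the indices $\nu$ that do not occur in $Q$. For each remaining index, $Q_\nu(Y)$ is not identically zero in $\theta$. Let $m$ be the least of the remaining masses, and call $\nu$ \emph{light} if $m_\nu=m$. Let $e$ be the least integer for which the functions
\[ \psi_\nu(\theta):=[Q_\nu(Y)]_e\qquad(\nu\text{ light}) \]
are not all identically zero. They are holomorphic on $S$.

Fix $d>0$, and take $\theta$ as in lemma \ref{late}. Apply lemma \ref{bender} with $\varrho=m|\sigma_0|$. If $\nu$ is not light, then $[Y_\nu]_k/g_k$ decays geometrically. Therefore
\[ 0=[Q(Y)]_k=\sum_{\nu\text{ light}}\psi_\nu(\theta)\,[Y_\nu]_{k-e}+o(g_{k-e}). \]
Letting $k\to\infty$ and using lemma \ref{late}, we find
\begin{equation}\label{linear}
\sum_{\nu\text{ light}}\psi_\nu(\theta)\sum_{w\in W_\nu(d)}\eps(w)\,p_\nu\bigl(\xi_{\nu,w}(\theta)\bigr)=0.
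\end{equation}
This holds on a nonempty open subset of $S$, and so on all of $S$.

Let $k_0$ be the least order of vanishing of the $\psi_\nu$ at $\theta=0$, and let $C_\nu$ be the coefficient of $\theta^{k_0}$ in $\psi_\nu$. These constants are not all zero, and they do not depend on $d$. By \eqref{xizero} and \eqref{linear},
\[ \sum_{\nu\text{ light}}C_\nu\sum_{w\in W_\nu(d)}\eps(w)\,p_\nu(w\Lambda_\nu)=0\qquad\text{for every }d>0. \]
The left side is the coefficient of $e^{-mR\cosh d}$ in $\sum C_\nu f_\nu$. Only the term $d=0$ can remain, so $\sum C_\nu f_\nu$ is a multiple of $e^{-mR}$. It is zero by lemma \ref{deform}(b). This is the required linear relation.
\end{proof}

\subsection{}\label{roots}
Proposition \ref{ray} holds on every ray, not only on generic ones. We end by using this to treat the dimensions of the graded pieces of a hyperbolic algebra.

\begin{corollary}
Let $\g$ be an indecomposable symmetrizable Kac-Moody algebra of indefinite type.
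\begin{enumerate}
\item The product $\prod_{\beta>0}(1-X^\beta)^{\mult\beta}$ and its partial derivatives generate a field of infinite transcendence degree. Every algebraic differential equation that it satisfies over $\C(X_\alpha:\alpha\in\Pi)$ follows from Peterson's equation $q_0(D)U_0=0$.
\item Suppose that $\g$ is hyperbolic. Give the simple roots arbitrary positive integer degrees, and let $\g=\bigoplus_k\g_k$ be the resulting gradation. Then
\[ \prod_{k\ge1}(1-t^k)^{\dim\g_k} \]
satisfies no nonzero algebraic differential equation over $\C(t)$.
\end{enumerate}
\end{corollary}
\begin{proof}
The product in (1) is $U_0$, by the denominator identity. So (1) is contained in theorem \ref{diff}.

For (2), choose $h_0=R_0u_0\in C$ such that $(\alpha,h_0)$ is the degree of $\alpha$ for each $\alpha\in\Pi$. Put $t=e^{-R/R_0}$. Then $f(R):=A_\rho(Ru_0)$ is $e^{R(\rho,u_0)}$ times the given product, so it is nonzero. By lemma \ref{deform}(b), its expansion in exponentials has infinitely many nonzero terms. Hence $f,f',f'',\dots$ are linearly independent. They are the restrictions to the ray of the functions $p_j(\partial)A_\rho$ with $p_j(\eta)=(\eta,u_0)^j$. By proposition \ref{ray}, they are algebraically independent over $\mathcal E$. A nonzero algebraic differential equation for the product would contradict this.
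\end{proof}

\end{document}
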